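# Wave unlocking and parity breaking in coupled complex Ginzburg-Landau equations with arbitrary nonlinear dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the forcing at which frequency-locked standing waves of resonantly coupled complex Ginzburg-Landau equations lose stability, for arbitrary nonlinear dispersion. The waves end in a saddle-node bifurcation only if this dispersion is below a critical value. Otherwise they first break parity. In an explicit parameter range we prove that the saddle-node lies on an invariant circle, and we obtain the period law of the unlocked state. The results are proved for the untruncated equations, either near onset or for strong linear dispersion. In the second case they hold far from onset, with stability against all perturbations on a ring, in a band of wavenumbers that we find exactly.

When a medium with an oscillatory instability is modulated in space at twice the critical wavenumber, its left and right travelling waves scatter into each other [1]. Cavity birefringence couples the circular polarizations of a wide-aperture laser in the same way [2]. For conservative scattering and negligible group velocity, the amplitudes obey

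$$
\begin{aligned}
\partial_tA&=\mu A+(1+i\alpha)\partial_x^2A-(1+i\beta)(|A|^2+\gamma|B|^2)A+i\gamma_PB,\\
\partial_tB&=\mu B+(1+i\alpha)\partial_x^2B-(1+i\beta)(|B|^2+\gamma|A|^2)B+i\gamma_PA .
\end{aligned}\tag{1}
$$

For $\gamma_P=0$ there are standing waves $A\propto e^{ikx}$, $B\propto e^{-ikx}$, whose stability is known [2,3]. Amengual, Walgraef, San Miguel and Hernández-García [4] discovered that the forcing $\gamma_P$ deforms these waves and finally unlocks them. They kept the wavenumbers $\pm k$, imposed the parity symmetry $B(x)=A(-x)$, and obtained for $\beta=0$

$$
\gamma_{Pc}=\frac{(\mu-k^2)(1-\gamma)}{\sqrt{8(1+\gamma)(3+\gamma)}} .\tag{2}
$$

They estimated the period by adiabatic elimination. We know of no later improvement. Their analysis leaves open the effect of finite $\beta$ and of perturbations that break parity. It also assumes $\mu\approx k^2$, where the uniform mode grows at a rate close to $k^2$, so it does not show that the transition can occur between stable states.

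This Letter addresses all three points. We take $0<\gamma<1$ and $\gamma_P\ge0$, on a ring of length $2\pi M/k$ with integer $M$, and write

$$
p=1+\gamma,\quad q=1-\gamma,\quad \lambda=\mu-k^2>0,\quad \varepsilon=\frac{\lambda}{k^2\sqrt{1+\alpha^2}} .
$$

"Stable" means asymptotically stable up to translations and a global phase. For fixed $\gamma$ and $\beta$, our statements hold for sufficiently small $\varepsilon$ in either of two limits:

- **(a)** $|\alpha|\to\infty$ at fixed $\mu,k,M$, with all perturbations allowed;
- **(b)** $\lambda/k^2\to0$ at any $\alpha$, with fields restricted to odd harmonics of $k$.

To state the results, define for $s\ge0$

$$
g=\frac{p+2\gamma s}{q},\quad X=\frac{\beta^2s}{g^2},\quad Y=gX,\quad w=2g+3s+Y,\quad R=\frac{(1+\beta^2)\sqrt s}{w},
$$

$$
\Delta_+=2p-(2p+q)s-(p-2\gamma s)X,\qquad
\Delta_-=2p(1+sX)-(p+2q)(s+Y)(1+Y).
$$

Let $s_c$ be the first positive zero of $\Delta_+\Delta_-$. We will see that there is a unique $\beta_*(\gamma)>0$ such that $s_c$ is a zero of $\Delta_+$ for $|\beta|<\beta_*$, and of $\Delta_-$ for $|\beta|>\beta_*$. In limit (a) we assume

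$$
\frac{k^2}{\lambda}<\Sigma(s_c),\qquad \Sigma=\frac{2-E-2\gamma\sqrt X}{2p+E},\qquad E=\frac{q(s+Y)}{1+s}.\tag{3}
$$

**(i)** For every $|\beta|\ne\beta_*$, the unforced standing wave continues into a branch of locked waves that are stable for $\gamma_P<\gamma_{Pc}$, where

$$
\gamma_{Pc}=\lambda\,[R(s_c)+O(\varepsilon)].\tag{4}
$$

At $\gamma_{Pc}$ there is a saddle-node bifurcation if $|\beta|<\beta_*$, and a parity-breaking instability with a real eigenvalue if $|\beta|>\beta_*$. The band (3) is sharp: if the inequality is reversed, a sideband instability comes first.

**(ii)** Suppose that $\gamma\ge1/2$ and $\beta^2\le p/(6q)$, or that $\gamma$ is arbitrary and $|\beta|$ is small enough. Then the saddle-node lies on an invariant circle. Just above $\gamma_{Pc}$ there is a stable unlocked wave, in which $A$ and $B$ are exchanged, up to a phase, after a time $T$. As $\gamma_P$ decreases to $\gamma_{Pc}$,

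$$
T\sqrt{\lambda(\gamma_P-\gamma_{Pc})}\to C+O(\varepsilon),\tag{5}
$$

with $C$ given by Eq. (15).

**(iii)** If $\gamma\ge1/2$ and $|\beta|<\beta_*$, an unlocked wave exists for every fixed $\gamma_P/\lambda>R(s_c)$. It is stable among parity-symmetric fields with odd harmonics.

For $\beta=0$ one has $s_c=2p/(2p+q)$, and (4) gives back (2). We first analyze the modes $\pm k$ without imposing parity, and then restore all other modes.

Write $A=e^{-i\alpha k^2t}(a_+e^{ikx}+a_-e^{-ikx})$, and likewise $B$ with $b_\pm$. Parity exchanges $\psi=(a_+,b_+)$ and $\tilde\psi=(b_-,a_-)$. Projecting (1) gives

$$
\dot\psi=(\lambda+i\gamma_P\sigma_1)\psi-(1+i\beta)\,\partial H/\partial\psi^*,\tag{6}
$$

and the same equation for $\tilde\psi$. Here $\sigma_j$ are the Pauli matrices and $H$ is the spatial mean of $\frac12(|A|^4+|B|^4)+\gamma|AB|^2$. In terms of the Stokes vectors $\mathbf S=\psi^\dagger\boldsymbol\sigma\psi=N\mathbf n$ and $\tilde{\mathbf S}=\tilde N\tilde{\mathbf n}$, with unit vectors $\mathbf n,\tilde{\mathbf n}$,

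$$
H=\tfrac p4(N+\tilde N)^2+\tfrac12N\tilde N+\tfrac12\mathbf S\cdot(D-1)\tilde{\mathbf S}+\tfrac q4(S_3-\tilde S_3)^2,\qquad D=\mathrm{diag}(p,q,0).
$$

With $\ell=\ln N$ and $\mathbf f=(D-1)\tilde{\mathbf S}+q(S_3-\tilde S_3)\mathbf e_3$, Eq. (6) becomes

$$
\begin{aligned}
\dot\ell&=2\lambda-p(N+\tilde N)-\tilde N-\mathbf f\cdot\mathbf n,\\
\dot{\mathbf n}&=-\mathbf f+(\mathbf f\cdot\mathbf n)\mathbf n+(\beta\mathbf f-2\gamma_P\mathbf e_1)\times\mathbf n .
\end{aligned}\tag{7}
$$

Translations and the global phase have dropped out. For symmetric states, $\tilde{\mathbf S}=\mathbf S$, put $\mathbf n=(m,\rho\sin\chi,\rho\cos\chi)$ with $\rho^2=1-m^2$. Then

$$
\dot\chi=2\gamma_P-N(F+\beta mG),\qquad \dot m=N\rho^2(\beta F-mG),\qquad \dot\ell=2\lambda-NW,\tag{8}
$$

where $F=q\sin\chi\cos\chi$, $G=p-q\sin^2\chi$, $W=2p+E$ and $E=q\sin^2\chi+m^2G$. This is a case of the Hopf normal form with broken square symmetry [5], written in spherical variables like those of Swift [6]. The equation for $\mathbf n$ has the Landau-Lifshitz form, whose fixed points are parametrized in a similar way in spin-torque problems [7].

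The locked waves are the fixed points $m=\beta F/G$, $N=2\lambda/W$, $2\gamma_P=(1+\beta^2)NF$. With $s=\tan^2\chi$ and $\tau=q/(1+s)$, they satisfy

$$
F=\tau\sqrt s,\quad G=\tau g,\quad W=\tau w,\quad p=\tau(g+s),\quad m^2=X,\quad \gamma_P=\lambda R,
$$

and $E$ takes the value in (3). Differentiation gives

$$
R_\chi=\frac{(1+\beta^2)\Delta_+}{\tau w^2}.\tag{9}
$$

The scalar product of (6) with $\psi$ gives the frequency $\omega=-\alpha k^2-\beta\lambda+\gamma_P\beta\sqrt s/g$. The forcing-independent frequency of [4] is therefore special to $\beta=0$.

We next locate the zeros of $\Delta_\pm$ for $0\le s\le1$, where $X$ and $Y$ are nondecreasing and $g\ge p/q>1$. The function $\Delta_+/(p-2\gamma s)$ has negative derivative and changes sign, so it has one simple zero $s_+<1$. The function

$$
\frac{\Delta_-}{1+Y}=2p\,\frac{1+Ys/g}{1+Y}-(p+2q)(s+Y)
$$

decreases with $Y$, and its $s$-derivative at fixed $Y$ is at most $-p$. It thus has at most one zero, which is simple.

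Wherever $\Delta_-\ge0$, the bound $pX\le qY$ gives

$$
s+Y+Y^2\le\frac{2p}{p+2q}\le\frac{2g}{g+2}.\tag{10}
$$

Hence $Y<1$. Also $X<1/2$, since otherwise $Y+Y^2\ge g(g+2)/4$, which violates (10). Finally, $2s+4Y\le 4g/(g+2)+\frac12<g+1$, that is,

$$
\Theta\equiv1-s+g-3Y>s+Y.\tag{11}
$$

To see which zero comes first, follow the curve $\Delta_+=0$, given by $s=p(2-X)/(3+\gamma-2\gamma X)$. Along it, $\beta^2=Xg^2/s$ increases from $0$ to $\infty$ as $X$ runs over $[0,2)$. For $X\le1/2$, the $X$-derivatives obey $-pq/3\le s'<0$ and $Y'=g+2\gamma Xs'/q\ge2p/(3q)$. Therefore

$$
\Delta_-'\le2ps-(p+2q)\left[sY'+(1+Y)(Y'-\tfrac13)\right]<0 .
$$

Since $\Delta_-$ is positive at $X=0$ and negative for $X\ge1/2$, it changes sign exactly once. This defines $\beta_*$. For example, $\beta_*(1/2)\approx1.03$, and the threshold there is about twice the value (2). As $\gamma\to1$ the crossing obeys $s\to1$ and $(1+Y)^2\to2$, so $(1-\gamma)\beta_*^2\to4(\sqrt2-1)$.

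We now show that no oscillatory instability occurs before $s_c$. Perturb $(\ell,\mathbf n)$ by $(\delta\ell,\boldsymbol\zeta)$ and $(\tilde\ell,\tilde{\mathbf n})$ by $\pm(\delta\ell,\boldsymbol\zeta)$. Expand $\boldsymbol\zeta$ in the tangent basis $(0,\cos\chi,-\sin\chi)$, $(\rho,-m\sin\chi,-m\cos\chi)$, in which $\mathbf n\times$ acts as $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The forcing contributes

$$
-2\gamma_PmJ\boldsymbol\zeta=-N(1+\beta J)(mFJ+m^2G)\boldsymbol\zeta .
$$

The even and odd Jacobians of (7) are then $-N\tau\,\mathrm{diag}(1,1+\beta J)K_\pm$, with

$$
K_+=\begin{pmatrix}w&2\rho\sqrt s&2\rho mg\\ \rho\sqrt s&1-s&0\\ \rho mg&-2m\sqrt s&\rho^2g\end{pmatrix},\qquad
K_-=\begin{pmatrix}2\rho^2-s-Y&-2\rho\sqrt s&-2\rho m\\ -3\rho\sqrt s&g+3s&4m\sqrt s\\ -\rho m(g+2)&2m\sqrt s&1+2X+Y\end{pmatrix}.
$$

Write their characteristic polynomials, in units of $N\tau$, as $z^3+c_1^\pm z^2+c_2^\pm z+c_3^\pm$. Using $\beta m\sqrt s=Y$ and $\beta^2s=gY$, the even coefficients are

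$$
\begin{aligned}
c_1^+&=w+\Theta,\\
c_2^+&=(1+\beta^2)\rho^2g(1-s)+w\Theta-2\rho^2(s+gY),\\
c_3^+&=(1+\beta^2)\rho^2g\,\Delta_+/\tau ,
\end{aligned}\tag{12}
$$

where $\Delta_+/\tau=(w-2Y)(1-s)-2s(1+X)\le w(1-s)$. For $s\le s_c$, Eq. (11) and $w\ge2g$ give $w\Theta>2(s+gY)$. Hence $c_1^+>w$ and $c_2^+>(1+\beta^2)\rho^2g(1-s)$, so $c_1^+c_2^+>c_3^+$.

The odd coefficients are

$$
\begin{aligned}
c_1^-&=3+g+2s-2Y,\\
c_2^-&=(1+\beta^2)L+2\rho^2(g+1-Y-\beta^2s)-(s+Y)(g+3s+1+2X-Y),\\
c_3^-&=(1+\beta^2)\Delta_-/\tau ,
\end{aligned}
$$

where $L=(g+3s)(1+2X+Y)-8sX\ge g+2Y+2s$. The last product in $c_2^-$ is at most $(s+Y)(p+2q)/\tau$, and by (10) this is at most $2(g+s)$. Since $\rho^2g=g-Y$, we get $c_2^-\ge(1+\beta^2)g$. Moreover $c_1^->2$, and

$$
\Delta_-/\tau=2(g+s)(1+sX)-(g+2+3s)(s+Y)(1+Y)\le2g .
$$

Thus $c_1^-c_2^->c_3^-$ as well. By the Routh-Hurwitz criterion, all six eigenvalues have negative real part for $s<s_c$. For $|\beta|\ne\beta_*$, exactly one crosses zero at $s_c$, and it does so transversally.

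We turn to the global dynamics of (8). Put

$$
e=q/p,\quad \kappa=e\beta^2,\quad \xi=\beta m,\quad r=\gamma_P/\lambda,\quad h=2\gamma_P/(pN).
$$

In the global analysis $F$, $G$ and $W$ are measured in units of $p$, so that $2\le W\le3$ and $|F|/G\le d_0\equiv e/(2\sqrt{1-e})$.

Assume first that $e\le1/3$ (that is, $\gamma\ge1/2$) and $\kappa\le(1-e)^2$. The solid torus

$$
\mathcal T:\qquad \chi \bmod \pi,\qquad |m|\le|\beta|d_0,\qquad 2\le h/r\le3
$$

is forward invariant and attracts all orbits with $N>0$ and $|m|<1$. In it, $m^2\le e(1-e)/4\le1/18$ and $e|\xi|\le e(1-e)^{3/2}/2<0.0908$. The bound on $m^2$ gives $s_+\ge1-e/2$.

This parameter range contains all $|\beta|\le\beta_*$. Indeed, at $\kappa=(1-e)^2$ and $s=s_+$ one has $Y=\kappa s/[1+(1-e)s]\ge\kappa/2$. Hence

$$
(1+2e)(s+Y)(1+Y)\ge\tfrac14(9+3e-18e^2+16e^3)>2.14>2(1+sX),
$$

which means $\Delta_-<0$.

The flow in $\mathcal T$ contracts areas, a property used for global stability in [8,9]. For $\beta=0$ this follows from the negative divergence in the $(\chi,\ell)$ plane, for every $e<1$. For $\beta\ne0$, take coordinates $(\chi,\ \beta\,\mathrm{artanh}\,m,\ \ell/e)$. The Jacobian is $pN\mathcal J$, where

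$$
\mathcal J=\begin{pmatrix}2\xi F-F_\chi&-\rho^2G&-e(F+\xi G)\\ \beta^2F_\chi+2\xi F&-\rho^2G&e(\beta^2F-\xi G)\\ -2\rho^2F/e&-2\rho^2mG/(e\beta)&-W\end{pmatrix}.
$$

Area vectors evolve with the transpose of $pN(\mathrm{tr}\mathcal J-\mathcal J)$. The diagonal entries of $\mathrm{tr}\mathcal J-\mathcal J$, and the moduli of its other entries, are bounded above by those of

$$
\begin{pmatrix}-3&1&0.147\\1&-1.9&0.165\\1&1.23&-0.269\end{pmatrix}.
$$

In particular, the last diagonal entry is

$$
-1+\tfrac e2-\tfrac{3e}2\cos2\chi+e\xi\sin2\chi+m^2G\le-\tfrac56+\sqrt{\tfrac14+0.091^2}+\tfrac1{18}.
$$

The bounding matrix maps $(0.96,1.38,10)$ to a vector with negative entries. Areas therefore decay exponentially in the $\ell^1$ norm with these weights.

This has two consequences. First, no periodic orbit is contractible in $\mathcal T$, since it would bound discs of arbitrarily small area. Second, a limit set without fixed points is an exponentially attracting cycle. On such a set the speed is bounded below, so area contraction implies transverse contraction. A long return map near a recurrent point is then a contraction of a small transverse disc.

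By (9), $\mathcal T$ contains no fixed point when $r>R(s_+)$, because $\Delta_+<0$ for $s\ge1$ and $X\le1$. Every orbit then converges to an attracting cycle. Basins are open and $\mathcal T$ is connected, so this cycle is unique.

At $r=R(s_+)$ we must show that the orbit leaving the saddle-node $P=(\chi_*,m_*,h_*)$ reaches its copy $P'$ at $\chi_*+\pi$. Let $e\le1/3$ and $0<\kappa\le1/6$. At $P$ we have $s\le2/(2+e)$ and hence $Y\le1/11$. This gives $\Delta_->0$, so $|\beta|<\beta_*$.

We use a barrier modelled on those for the damped pendulum [10]. Put

$$
\vartheta=\chi-\chi_*,\quad \varphi=\chi+\chi_*,\quad u=\frac{\xi-\xi_*}{\sin\vartheta},\quad v=\frac{h-h_*}{\sin\vartheta},\quad d=\frac{F_*}{G_*}.
$$

Then $F-F_*=e\sin\vartheta\cos\varphi$ and $G-G_*=-e\sin\vartheta\sin\varphi$. In the time $\int pN\,dt$, Eqs. (8) become

$$
\begin{aligned}
\vartheta'&=(\Lambda-e\cos\varphi)\sin\vartheta,\\
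u'&=\rho^2\kappa(\cos\varphi+d\sin\varphi)-u\,(1-e\cos^2\chi_*-m^2G+\Lambda\cos\vartheta),\\
v'&=(h/r)(rZ-v)-v\,(\Lambda-e\cos\varphi)\cos\vartheta ,
\end{aligned}\tag{13}
$$

where $\Lambda=v-uG+\kappa d\sin\varphi$ and $Z=e\rho_*^2\sin\varphi+uG(m+m_*)/\beta$. We have used $\cos\varphi\cos\vartheta=\cos^2\chi-\sin^2\chi_*$.

Let $\Omega$ be the part of $\mathcal T$ with $0<\vartheta<\pi$, $|u|\le0.4$ and $|v|\le0.1$. Since $5/6\le s_+<1$, $d_0<0.205$ and $r\le(e+\kappa)/4\le1/8$, we have in $\Omega$

$$
\begin{gathered}
e|\cos\varphi\cos\vartheta|\le e\cos^2\chi_*<0.182,\qquad m^2<0.021,\qquad |\Lambda|<0.535,\\
r|Z|\le1/16,\qquad |\cos\varphi+d\sin\varphi|\le\sin\vartheta+0.3|\cos\vartheta| .
\end{gathered}\tag{14}
$$

On $|v|=0.1$, the inward term in (13) is at least $0.075$ and the remainder is at most $0.072$. On $|u|=0.4$, the inward term is at least $0.4(1-0.182-0.021)>0.318$ and the remainder is at most $\frac16\sin\vartheta+0.264|\cos\vartheta|<0.313$. So $\Omega$ is forward invariant.

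For $\beta=0$ and any $e<1$, omit $u$ and take $|v|\le1/2$. Now $r|Z|<0.205$ and $e\cos^2\chi_*<0.6$. The two terms are at least $0.59$ and at most $0.55$, with the same conclusion.

These strict inequalities also hold at $\vartheta=0$ and $\pi$. There they say that the linearized flow maps the conical tips of $\Omega$ into their interiors. By the Perron-Frobenius theorem, each tip contains the center direction and meets the stable eigenspace only at its vertex.

On the center manifold the motion is towards increasing $\chi$, as the normal form below shows. The outgoing orbit of $P$ therefore enters $\Omega$. Within $\Omega$, the point $P$ repels and $P'$ attracts. The limit set of this orbit cannot be a cycle, because $\overline\Omega$ is contractible in $\mathcal T$. It therefore contains a fixed point, which must be $P'$. Thus the orbit converges to $P'$ along the center direction. Its arriving and leaving branches join into a smooth center manifold, and we obtain a smooth invariant circle.

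The period follows without adiabatic elimination. Near the saddle-node, the small eigenvalue along the branch is $-N\tau c_3^+/c_2^+$ to leading order. By (9) and (12) it equals $-c\lambda R_\chi$, with $c=2\rho^2gw/c_2^+>0$. This fixes the normal form

$$
\dot\chi=c\left[\gamma_P-\gamma_{Pc}+\tfrac12\lambda|R_{\chi\chi}|(\chi-\chi_*)^2\right]+\cdots .
$$

Its passage time dominates the period and gives

$$
C=\left.\frac{\pi c_2^+}{\rho^2gw\sqrt{2|R_{\chi\chi}|}}\right|_{s=s_c}.\tag{15}
$$

The phase equation of [4] corresponds to $c=2$. Even for $\beta=0$, the exact constant is larger by the factor $1+q^2/[4p(2p+q)]$.

It remains to pass to the full equations. Scale time and amplitudes so that $\lambda=1$, and remove the factor $e^{-i\alpha k^2t}$. For $\Psi=(A,B)$, Eq. (1) reads

$$
\partial_t\Psi=-\nu(1+i\alpha)\mathcal K\Psi+\mathcal F(\Psi),\qquad \mathcal Ke^{ijkx}=(j^2-1)e^{ijkx},\quad j\in\mathbb Z/M ,\tag{16}
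$$

with $\nu=k^2/\lambda$. We use the $\ell^1$ norm of the Fourier coefficients, in which $\mathcal F$ is a bounded polynomial map independent of $\nu$ and $\alpha$.

In limit (a) we average, as was done for the scalar equation in [11]. In terms of $e^{i\nu\alpha\mathcal Kt}\Psi$, the nonlinearity is periodic in $\nu\alpha t$, with period $2\pi M^2$. Compare a solution with that of the averaged equation by Duhamel's formula. The source term is the integral of a rapid oscillation of zero mean along the averaged solution. After any positive time, diffusion confines bounded averaged solutions to a compact equicontinuous family. The source term therefore tends to zero uniformly, and Gronwall's inequality gives convergence on bounded time intervals.

The same estimate holds when real and imaginary parts are complexified, so Cauchy's inequalities give convergence of derivatives. Now choose times $t_\alpha\to t_0>0$ with $\nu\alpha t_\alpha\in2\pi M^2\mathbb Z$. At these times the change of variables is the identity. Hence the time-$t_\alpha$ map of (16) converges in $C^1$ to the averaged map, near any compact invariant set of the latter.

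The averaged equation leaves the modes $j=\pm1$ invariant and reduces to (6) on them. In the linearization about these modes, a sideband $j\ne\pm1$ couples to $j\pm2$ and to the conjugates of $-j$ and $-j\pm2$. None of these couplings is resonant. For a symmetric state, the cubic term therefore acts on the sideband only through its spatial mean, $-(1+i\beta)N(2+\gamma+\gamma m\sigma_1)$. This matrix commutes with the forcing. Since $N(2p+E)$ has time average $2\lambda$, the growth rates in the original units are

$$
k^2(1-j^2)-\left\langle N\left(1-\tfrac12E\pm\gamma m\right)\right\rangle_t .\tag{17}
$$

The largest belongs to $j=0$. For a locked wave it is negative exactly when $k^2/\lambda<\Sigma(s)$. On $[0,s_c]$ the function $\Sigma$ is positive and decreasing, because $E=q[1-(1-Y)/(1+s)]$ increases and stays below $q$. This gives the band (3). On the cycles in $\mathcal T$, the rates (17) are negative for $|j|\ge3$, since $1-E/2\ge\gamma(1-m^2)>\gamma|m|$.

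In limit (b), all admitted modes other than $j=\pm1$ are damped at a rate of at least $8\nu\to\infty$. The same estimates show that the time-$t_0$ map converges to the projection on $j=\pm1$ followed by the flow of (6).

In both limits, $\nu(1+i\alpha)\mathcal K$ has an inverse of norm $O(\varepsilon)$ off $j=\pm1$. For a locked wave, the other harmonics can thus be eliminated by a contraction. They change the fixed-point equations of (8) by $O(\varepsilon)$, together with their derivatives. At given $\chi$, those equations determine $m$, $N$ and $\gamma_P$ successively, with an invertible triangular Jacobian. So the branch persists, and $\gamma_P/\lambda=R+O(\varepsilon)$ in $C^2$ as a function of $\chi$.

The convergence of the maps controls the spectrum. For $s\le s_c$, all multipliers stay uniformly inside the unit circle, except the two due to symmetry and, near $s_c$, one more. Eliminating the other harmonics from the eigenvalue problem near zero perturbs the linearization of (6) by $O(\varepsilon)$, analytically in the eigenvalue and smoothly in $\chi$. Two of the three small eigenvalues vanish by symmetry. The third equals their sum, which is a contour integral. It is therefore real and within $O(\varepsilon)$ of its limit in $C^1$.

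This eigenvalue consequently has one simple zero, with the parity found above. In the even case the zero lies at the maximum of $\gamma_P$, where the tangent to the branch is an extra neutral direction. The principle of linearized stability [12] now gives (i). The two normal-form coefficients are fixed by this eigenvalue and by the curvature of the branch, so they too change only by $O(\varepsilon)$.

For the unlocked waves we use the following persistence theorem [13]. Let a smooth map of a Banach space act as a diffeomorphism on a compact smooth invariant manifold. Suppose that it contracts the normal directions exponentially, and faster than any tangential direction. Then each sufficiently $C^1$-close smooth map has a $C^1$-close invariant manifold. This manifold depends continuously on the map and uniformly attracts a fixed neighborhood.

The invariant circle, with its phases and translations, forms a three-torus of the limit map. Each orbit on it spends all but a bounded time near the saddle-nodes. There the tangential exponents vanish, and all normal exponents are negative by the preceding analysis. The theorem therefore applies for small $\varepsilon$ and nearby values of $\gamma_P$ and $\beta$. This includes small $\beta$ at any $\gamma$.

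The new torus is the maximal invariant set in its neighborhood, so it is invariant under the flow and the symmetries. Applying the theorem also in the parity-symmetric subspace shows that the torus consists of translates of symmetric states. Modulo phase and translation, it is a circle with coordinate $\chi$.

Because $\mathcal K$ vanishes on $j=\pm1$, the velocity $\dot\chi$ on this circle is close to its limit. It can vanish only near the saddle-nodes, and its zeros there are the locked waves just constructed. These disappear at $\gamma_{Pc}$, after which $\chi$ rotates. An advance of $\chi$ by $\pi$ exchanges $A$ and $B$ up to a phase, and the normal form gives (5). This proves (ii). The same theorem, applied to the attracting cycle in $\mathcal T$ among symmetric fields with odd harmonics, proves (iii).

To summarize, wave unlocking is a transition between stable solutions of the full equations (1), and for strong dispersion it occurs far from onset. Equation (4) gives the stability limit of the locked waves for arbitrary nonlinear dispersion, and beyond $\beta_*$ parity breaking replaces the saddle-node. The invariant circle has been proved only in the range of (ii), and stability against parity breaking far above $\gamma_{Pc}$ remains open. The required smallness of $\varepsilon$ is not explicit and depends on $M$. The simulations of [4] have $\gamma$, $\beta$ and $k$ within our ranges, but $\varepsilon\approx4$, so we make no quantitative claim about them.

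---

[1] G. Dangelmayr and E. Knobloch, Nonlinearity **4**, 399 (1991).

[2] M. San Miguel, Phys. Rev. Lett. **75**, 425 (1995).

[3] H. Riecke and L. Kramer, Physica D **137**, 124 (2000); arXiv:patt-sol/9805005.

[4] A. Amengual, D. Walgraef, M. San Miguel and E. Hernández-García, Phys. Rev. Lett. **76**, 1956 (1996).

[5] J. Moehlis and E. Knobloch, Physica D **135**, 263 (2000).

[6] J. W. Swift, Nonlinearity **1**, 333 (1988).

[7] G. Bertotti, I. D. Mayergoyz and C. Serpico, *Nonlinear Magnetization Dynamics in Nanosystems* (Elsevier, 2009).

[8] P. Hartman and C. Olech, Trans. Amer. Math. Soc. **104**, 154 (1962).

[9] Y. Li and J. S. Muldowney, J. Differential Equations **106**, 27 (1993).

[10] A. A. Andronov, A. A. Vitt and S. E. Khaikin, *Theory of Oscillators* (Pergamon, 1966).

[11] A. Kostianko, E. Titi and S. Zelik, Nonlinearity **31**, R317 (2018); arXiv:1601.00317.

[12] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981).

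[13] P. W. Bates, K. Lu and C. Zeng, Mem. Amer. Math. Soc. **135**, no. 645 (1998); Invent. Math. **174**, 355 (2008).
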